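\documentclass[a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\usepackage{amssymb}
\newcommand{\indic}[1]{1_{\{#1\}}}
\DeclareMathOperator{\EE}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand*{\IC}[1][\beta]{\mathrm{IC}(#1)}
\newcommand*{\infconv}{\mathbin{\square}}
\newcommand*{\step}[1]{\smallskip\emph{#1}}

\begin{document}

\title[A short proof of the convex infimum convolution inequality]
{A short proof of the convex infimum convolution inequality
with optimal cost function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Strzelecka, Strzelecki, and Tkocz proved that symmetric random variables
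with log-concave tails satisfy the convex infimum convolution inequality
whose cost is the Cram\'er transform dilated by a universal constant. We
give a short, self-contained proof, which makes no use of transport or
log-Sobolev inequalities. It lowers the constant from $1680e$ to $100$
and requires only that the tails be submultiplicative.
\end{abstract}

\maketitle

\section{Introduction}

One of the most direct routes to dimension-free concentration of measure
is through an inequality of Maurey \cite{Mau}, which passes from
one-dimensional distributions to their products. This note is about its
version for convex functions.

For $f:\RR^n\to\RR$ and a \emph{cost function}
$\varphi:\RR^n\to[0,\infty]$, write
$f\infconv\varphi(x)=\inf_{y}\{f(y)+\varphi(x-y)\}$. Given a random vector
$X$ in $\RR^n$, the pair $(X,\varphi)$ is said to satisfy the \emph{convex
infimum convolution inequality} (convex ICI) if
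\begin{equation}\label{eq:ICI}
\EE e^{f\infconv\varphi(X)}\,\EE e^{-f(X)}\le 1
\end{equation}
whenever $f$ is convex and bounded from below.

Maurey proved the convex ICI with a quadratic cost for bounded random
variables. Lata{\l}a and Wojtaszczyk \cite{LW}, working with test functions
which need not be convex, identified the Cram\'er transform as the largest
possible cost up to scaling, and showed that symmetric log-concave product
measures attain it (see \cite{Mal} for better constants). Strzelecka,
Strzelecki, and Tkocz \cite{SST} showed that, for convex test functions,
log-concavity of the tails is enough.

The proof in \cite{SST} consists in verifying a criterion of Gozlan,
Roberto, Samson, Shu, and Tetali \cite{GRSST}, and most of the difficulty
lies in that criterion. To obtain it, one passes by duality \cite{GRST} to
weak transport costs, proves through a study of the convex order that they
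are additive in the cost function, and splits the cost in two. One part is
treated with log-Sobolev inequalities and Hamilton--Jacobi equations, the
other with Gozlan's results on transport inequalities on the line
\cite{Goz}. An elementary approach was found by Feldheim, Marsiglietti,
Nayar, and Wang \cite{FMNW}. It concerns the quadratic-linear cost, for
which one may assume that $f$ has a small Lipschitz constant, and so it does
not reach the Cram\'er transform in general.

Here we prove the theorem of \cite{SST} directly from the definition. We
compare $f(X)$ with $f(Y)$, where $Y$ is an independent copy of $X$, and run
Maurey's argument for bounded variables on each pair $(X,Y)$. The role of
the diameter of the support is taken over by the distance from $X$ to a
sublevel set of $f$ containing $Y$. This distance is unbounded, but it has
essentially the same tail as $|X|$, at every level. The cost is never split
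or modified, and no approximation of $X$ or $f$ is needed.

\section{Main results}

The \emph{Cram\'er transform} of a random vector $X$ in $\RR^n$ is
\[
\Lambda_X^*(x):=\sup_{t\in\RR^n}
\bigl\{\langle t,x\rangle-\ln\EE e^{\langle t,X\rangle}\bigr\},
\qquad x\in\RR^n.
\]
For symmetric $X$ it is even, convex, non-negative, and zero at the origin.
As in \cite{LW,SST}, \emph{convex $\IC$} means that the convex ICI holds for
the pair $(X,\Lambda_X^*(\cdot/\beta))$. The smaller $\beta$ is, the
stronger this property becomes.

A symmetric random variable $X$ has \emph{log-concave tails} if
$N(t):=-\ln\PP(|X|\ge t)$ is a convex function from $[0,\infty)$ to
$[0,\infty]$. Since $N(0)=0$, convexity gives $N(s)+N(t)\le N(s+t)$, that
is,
\begin{equation}\label{eq:sub}
\PP(|X|\ge s+t)\le\PP(|X|\ge s)\,\PP(|X|\ge t),\qquad s,t\ge0.
\end{equation}
Taking one-sided limits in $s$ and $t$ shows that \eqref{eq:sub} is
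equivalent to the same condition with ``$>$'' in all three events. In
reliability theory it is known as the \emph{new better than used} property
\cite{BP}. It is the only consequence of log-concavity that we need.

\begin{theorem}\label{thm:main}
Every symmetric random variable satisfying \eqref{eq:sub}, and in
particular every symmetric random variable with log-concave tails,
satisfies convex $\IC[100]$.
\end{theorem}

This contains \cite[Theorem~2.1]{SST}, where the tails are log-concave and
the constant is $1680e$.

If independent random variables $X_1,\dots,X_n$ satisfy the convex ICI with
convex costs $\varphi_1,\dots,\varphi_n$, then $X=(X_1,\dots,X_n)$
satisfies it with the cost $\sum_i\varphi_i(x_i)$ (see
\cite[Lemma~5]{Mau}). As $\Lambda_X^*(x)=\sum_i\Lambda^*_{X_i}(x_i)$, we get
the following.

\begin{corollary}
A random vector whose coordinates are independent, symmetric, and satisfy
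\eqref{eq:sub} satisfies convex $\IC[100]$.
\end{corollary}

\begin{remark}
The constant in the comparison of weak and strong moments
\cite[Theorem~2.4 and Corollary~2.5]{SST} is proportional to $\beta$, so it
improves by the same factor, which exceeds $45$.
\end{remark}

Section~\ref{sec:proof} contains the whole proof of
Theorem~\ref{thm:main}. In Section~\ref{sec:examples} two examples
illustrate the assumption and the constant.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Several ingredients of the proof have predecessors. Moving along a segment
towards a point where $f$ is small, and the estimate with the hyperbolic
cosine in Step~2, come from Maurey \cite[Theorem~3]{Mau} (see also
\cite[Lemma~3.2]{SS}). Symmetrisation with an independent copy is a familiar
device in convex concentration, see e.g.\ \cite{Led}. Lemma~\ref{lem:cramer}
is a standard change of measure. Lemma~\ref{lem:dist} is a two-variable
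relative of the shift inequalities of \cite{BG} and \cite[Lemma~1]{FMNW},
and of the overshoot conditions of \cite{Goz}.

Throughout this section $X$ is a symmetric random variable satisfying
\eqref{eq:sub}, $Y$ is an independent copy of $X$, and
\[
p(t):=\PP(|X|\ge t),\qquad t\ge0.
\]
We use the conventions $1/0=\infty$ and $0\cdot\infty=0$. The first lemma is
all we need to know about the size of the cost.

\begin{lemma}\label{lem:cramer}
For $x\ge0$ and $0<\eps\le1$ we have
$e^{\Lambda_X^*(\eps x)}\le 1+2\eps^2/p(x)$.
\end{lemma}

\begin{proof}
We may assume that $p(x)>0$. Put $q=\PP(X\ge x)\ge p(x)/2$ and
$\rho=1-\eps+\eps q^{-1}\indic{X\ge x}$, so that
$\EE\rho^2=1-\eps^2+\eps^2/q$. By symmetry, $\EE e^{tX}\ge1$ for all
$t\in\RR$. Hence, for $t\ge0$,
\[
e^{t\eps x/2}\le 1-\eps+\eps e^{tx/2}\le\EE\rho e^{tX/2}
\le\bigl(\EE\rho^2\,\EE e^{tX}\bigr)^{1/2},
\]
by the convexity of the exponential function and the Cauchy--Schwarz
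inequality. Thus $t\eps x-\ln\EE e^{tX}\le\ln(1+\eps^2/q)$ for $t\ge0$. For
$t<0$ the left-hand side is non-positive.
\end{proof}

Fix a convex function $f:\RR\to\RR$ and, for $u\ge0$, define
\[
D:=f(X)-f(Y),\qquad
R_u:=\dist\bigl(X,\{z\in\RR: f(z)\le f(Y)+u\}\bigr).
\]
The set in this formula is closed and contains $Y$. Therefore
$R_u\le|X-Y|$, and $R_u>0$ if and only if $D>u$. Also, $R_u$ is
non-increasing in $u$. It is a Borel function of $(u,X,Y)$, because $R_u>h$
means that $\min_{|s|\le h}f(X+s)>f(Y)+u$.

\begin{lemma}\label{lem:dist}
For all $u,h\ge0$,
\begin{equation}\label{eq:tail}
\PP(R_u>2h)\le 2\,\PP(|X|>h)\,\PP(D>u).
\end{equation}
Consequently,
\begin{equation}\label{eq:moment}
\EE\frac{\indic{D>u}}{p(R_u/4)}\le 4\,\PP(D>u).
\end{equation}
\end{lemma}

\begin{proof}
Say that $x$ is \emph{deep} in an open set $S\subset\RR$ if $|x|>h$ and $S$
contains the segment joining $x$ and $x-h\sgn x$. We claim that
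\begin{equation}\label{eq:deep}
\PP(X\text{ is deep in }S)\le\PP(|X|>h)\,\PP(X\in S).
\end{equation}
Such a segment lies in a single component of $S\setminus\{0\}$. By summing
over the components and using symmetry, we may thus assume that $S=(a,b)$
with $0\le a<b\le\infty$. The deep points are then those with $a+h<x<b$. If
there are any, the strict version of \eqref{eq:sub} gives
\[
\PP(X>a+h)-\PP(X\ge b)\le\PP(|X|>h)\bigl(\PP(X>a)-\PP(X\ge b)\bigr),
\]
which is \eqref{eq:deep}.

Now consider the open sets
\[
A_Y=\{z:f(z)>f(Y)+u\},\qquad B_X=\{z:f(z)<f(X)-u\},
\]
and suppose that $R_u>2h$, i.e.\ $[X-2h,X+2h]\subset A_Y$. If $|X|>h$, then
$X$ is deep in $A_Y$. If $|X|\le h$, then $Y$ is deep in $B_X$. Indeed,
$|X-Y|>2h$, so $|Y|>h$ and every point $z$ of the segment joining $Y$ and
$Y-h\sgn Y$ lies between $Y$ and $X$. The point $X+Y-z$ is within distance
$h$ of $X$, so it belongs to $A_Y$, and by convexity
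\[
f(z)\le f(X)+f(Y)-f(X+Y-z)<f(X)-u.
\]
Apply \eqref{eq:deep} to $X$ and $A_Y$ conditionally on $Y$, and to $Y$ and
$B_X$ conditionally on $X$. Since $\{X\in A_Y\}=\{Y\in B_X\}=\{D>u\}$, we
obtain \eqref{eq:tail}.

The superlevel sets of a non-decreasing function
$\Psi:[0,\infty)\to[0,\infty]$ are half-lines, so integrating
\eqref{eq:tail} (or its left limit in $h$, for closed half-lines) yields
\[
\EE\Psi(R_u/2)\indic{D>u}\le2\,\PP(D>u)\,\EE\Psi(|X|).
\]
Take $\Psi(s)=1/p(s/2)$. By \eqref{eq:sub}, $\Psi\le p^{-1/2}$. As
$\PP(p(|X|)\le v)\le v$ for $v\in[0,1]$, we get
$\EE\Psi(|X|)\le\int_0^1v^{-1/2}\,dv=2$, and \eqref{eq:moment} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be convex and bounded from below, and put
$\varphi=\Lambda_X^*(\cdot/100)$ and $g=f\infconv\varphi$. The function $g$
is convex and $\inf f\le g\le f$.

\step{Step 1 (symmetrisation).} The random variable
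\[
\Delta:=e^{g(X)-f(Y)}+e^{g(Y)-f(X)}
\]
has mean $2\EE e^{g(X)}\EE e^{-f(X)}$, so we have to show that
$\EE\Delta\le2$. On $\{D=0\}$ we have $\Delta\le2$, because $g\le f$.
Exchanging $X$ and $Y$ preserves $\Delta$ and changes the sign of $D$. It is
therefore enough to prove that
\begin{equation}\label{eq:goal}
\EE(\Delta-2)\indic{D>0}\le0.
\end{equation}

\step{Step 2 (a pointwise bound).} On the event $\{D>0\}$ let
\[
W:=\min\{D,1/4\},\qquad \theta:=4W\in(0,1],\qquad R:=R_{W/2},
\]
and pick $z$ with $|X-z|=R$ and $f(z)\le f(Y)+W/2$. Using the point
$(1-\theta)X+\theta z$ in the infimum defining $g(X)$, and then the
convexity of $f$, we find that
\[
g(X)-f(Y)\le(1-\theta)D+\theta W/2+\varphi(\theta R)
=W-2W^2+\varphi(4WR).
\]
The equality holds since either $D=W$ or $\theta=1$. Moreover,
$g(Y)-f(X)\le-D\le-W$. Hence
\begin{equation}\label{eq:three}
\Delta\le e^{W-2W^2}+e^{-W}+e^{W-2W^2}\bigl(e^{\varphi(4WR)}-1\bigr).
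\end{equation}
As $\cosh s\le e^{s^2/2}$ and $W\le1/4$, the first two terms add up to
\[
2e^{-W^2}\cosh(W-W^2)\le2e^{-W^2/2}\le2-W^2+W^4/4\le2-0.96\,W^2.
\]
For the third term we use $e^{W-2W^2}\le e^{1/8}\le8/7$ and
Lemma~\ref{lem:cramer} with $x=R/4$ and $\eps=0.16\,W$. They show that it is
at most
\[
\frac87\cdot\frac{2(0.16\,W)^2}{p(R/4)}\le\frac{0.06\,W^2}{p(R/4)}.
\]
Thus \eqref{eq:three} gives
\begin{equation}\label{eq:pointwise}
\Delta-2\le0.06\Bigl(\frac{W^2}{p(R/4)}-16\,W^2\Bigr)
\qquad\text{on }\{D>0\}.
\end{equation}

\step{Step 3 (averaging over the levels).} Write $W^2=8\int_0^{W/2}u\,du$.
For $u\le W/2$ we have $D>u$ and $R_u\ge R$. Therefore, by Tonelli's theorem
and \eqref{eq:moment},
\begin{align*}
\EE\frac{W^2\indic{D>0}}{p(R/4)}
&\le8\int_0^{1/4}u\,\EE\frac{\indic{D>u}}{p(R_u/4)}\,du\\
&\le32\int_0^{1/4}u\,\PP(D>u)\,du=16\EE W^2\indic{D>0}.
\end{align*}
The right-hand side is finite, so taking expectations in
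\eqref{eq:pointwise} proves \eqref{eq:goal}.
\end{proof}

\section{Two examples}\label{sec:examples}

Condition \eqref{eq:sub} is strictly weaker than log-concavity of the tails.
Let $X$ be symmetric with $\PP(|X|>t)=e^{-\lfloor t\rfloor}$ for $t\ge0$, so
that $|X|$ is geometric on $\{1,2,\dots\}$. Then \eqref{eq:sub} holds,
because $\lfloor s+t\rfloor\ge\lfloor s\rfloor+\lfloor t\rfloor$. On the
other hand, $N$ is finite and has jumps in $(0,\infty)$, so it is not
convex.

We have not tried to optimise the constant $100$, but it cannot be replaced
by any $\beta<2$. Let $X$ be a symmetric random sign and let
$f(x)=K\max\{x+1,0\}$ with $K>0$. The cost
$\varphi=\Lambda_X^*(\cdot/\beta)$ is infinite outside $[-\beta,\beta]$, so
$f\infconv\varphi(1)\ge K(2-\beta)$, while $f(-1)=0$. The left-hand side of
\eqref{eq:ICI} is thus at least $e^{K(2-\beta)}/4$, which exceeds $1$ for
large $K$.

\begin{thebibliography}{99}

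\bibitem{BP} R.~E. Barlow and F.~Proschan, \emph{Statistical theory of
reliability and life testing}, Holt, Rinehart and Winston, New York, 1975.

\bibitem{BG} S.~G. Bobkov and F.~G\"otze, \emph{Discrete isoperimetric and
Poincar\'e-type inequalities}, Probab. Theory Related Fields \textbf{114}
(1999), 245--277.

\bibitem{FMNW} N.~Feldheim, A.~Marsiglietti, P.~Nayar, and J.~Wang,
\emph{A note on the convex infimum convolution inequality}, Bernoulli
\textbf{24} (2018), 257--270; arXiv:1505.00240.

\bibitem{Goz} N.~Gozlan, \emph{Transport-entropy inequalities on the line},
Electron. J. Probab. \textbf{17} (2012), no.~49.

\bibitem{GRSST} N.~Gozlan, C.~Roberto, P.-M. Samson, Y.~Shu, and P.~Tetali,
\emph{Characterization of a class of weak transport-entropy inequalities on
the line}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018),
1667--1693; arXiv:1509.04202.

\bibitem{GRST} N.~Gozlan, C.~Roberto, P.-M. Samson, and P.~Tetali,
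\emph{Kantorovich duality for general transport costs and applications},
J. Funct. Anal. \textbf{273} (2017), 3327--3405.

\bibitem{LW} R.~Lata{\l}a and J.~O. Wojtaszczyk, \emph{On the infimum
convolution inequality}, Studia Math. \textbf{189} (2008), 147--187.

\bibitem{Led} M.~Ledoux, \emph{On Talagrand's deviation inequalities for
product measures}, ESAIM Probab. Statist. \textbf{1} (1995/97), 63--87.

\bibitem{Mal} M.~Ma{\l}ogrosz, \emph{On the infimum convolution inequalities
with improved constants}, preprint (2018), arXiv:1801.07952.

\bibitem{Mau} B.~Maurey, \emph{Some deviation inequalities}, Geom. Funct.
Anal. \textbf{1} (1991), 188--197.

\bibitem{SS} Y.~Shu and M.~Strzelecki, \emph{A characterization of a class of
convex log-Sobolev inequalities on the real line}, Ann. Inst. Henri
Poincar\'e Probab. Stat. \textbf{54} (2018), 2075--2091; arXiv:1702.04698.

\bibitem{SST} M.~Strzelecka, M.~Strzelecki, and T.~Tkocz, \emph{On the convex
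infimum convolution inequality with optimal cost function}, ALEA Lat. Am. J.
Probab. Math. Stat. \textbf{14} (2017), 903--915; arXiv:1702.07321.

\end{thebibliography}

\end{document}
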